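\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Cocompactness and mass-critical scattering]{On cocompact Strichartz imbeddings and mass-critical scattering with inverse-square potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cocompactness of the Strichartz imbedding is the linear fact on which the large data theory of the mass-critical Schr\"odinger equation rests. We show, by interpolation with covariant mollifiers, that it passes from $-\Delta$ to $-\Delta+V$, where $V=|x|^{-2}a(x/|x|)$ is any subcritical potential with bounded $a$ on $\R^d$, $d\ge3$. As an application, we prove global well-posedness and scattering in $L^2$ for the mass-critical equation with such a potential. This holds for all data in the defocusing case, and below the Gagliardo--Nirenberg threshold in the focusing case. No symmetry or additional regularity of the data is assumed. The result extends Dodson's theorems for $V=0$ to the whole range $a>-(d-2)^2/4$ of the potential $a|x|^{-2}$.
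\end{abstract}
\maketitle

\section{Introduction.}

A bounded sequence of solutions of a dispersive equation can lose compactness in a Strichartz space by moving along the symmetries of the equation. The statement that there is no other mechanism is called an inverse Strichartz theorem. In the language of Cwikel and Tintarev \cite{CT} it is a case of the following notion.

\begin{defn}
Let $\D$ be a set of unitary operators on a Hilbert space $H$. A bounded sequence $\{f_n\}$ in $H$ is \emph{$\D$-weakly null} if $d_nf_n\rightharpoonup0$ for every choice of $d_n\in\D$. An imbedding of $H$ into a Banach space is \emph{$\D$-cocompact} if it maps $\D$-weakly null sequences to sequences tending to $0$ in norm.
\end{defn}

We do not require $\D$ to be a group, because the potentials that we study destroy some of the symmetries. Let $d\ge3$ and $V(x)=|x|^{-2}a(x/|x|)$, where $a\in L^\infty(\mathbb{S}^{d-1})$ is real. We assume throughout that, for some $c>0$,
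\begin{equation}\label{coer}
Q(f):=\int_{\R^d}|\nabla f|^2+V|f|^2\,dx\ge c\|\nabla f\|_2^2,\qquad f\in H^1(\R^d).
\end{equation}
For constant $a$ this means $a>-(d-2)^2/4$. Let $L=-\Delta+V$ be the self-adjoint operator defined by $Q$. Our concern is the equation
\begin{equation}\label{nls}
i\partial_tu=Lu+F(u),\qquad F(u)=\mu|u|^{4/d}u,\qquad\mu=\pm1,
\end{equation}
with data in $L^2(\R^d)$. It has a scaling symmetry which preserves the \emph{mass} $\|u\|_2^2$. The problem is whether all its solutions are global and scatter, assuming in the focusing case $\mu=-1$ that the mass is below the natural threshold.

For $V=0$ the radial case was settled by Tao, Visan and Zhang \cite{TVZ1} and by Killip, Visan and Zhang \cite{KVZ}, and the general case by Dodson \cite{D1,D2}. These works start from the cocompactness of the free Strichartz imbedding. That property goes back to Bourgain \cite{Bo1} and Merle and Vega \cite{MV} in the plane, and is due to B\'egout and Vargas \cite{BV} for $d\ge3$.

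For inverse-square potentials, Strichartz estimates were proved by Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST1,BPST2}, and the endpoint inhomogeneous estimate by Bouclet and Mizutani \cite{BM}. Scattering for large data has been obtained for energy-critical and intercritical powers, for data of finite energy and with various restrictions on $a$ and $d$; see \cite{ZZ,KMVZZ,KMVZ,LMM}. For the mass-critical power, Csobo and Genoud \cite{CG} studied global existence and blow-up in $H^1$. We know of no earlier solution of the scattering problem for general $L^2$ data for any $V\neq0$ of this form.

The first obstacle is linear. At the level of $L^2$, cocompactness must detect wave packets of arbitrary velocity, and the proofs for $V=0$ do this through Fourier restriction theory. Jao, Killip and Visan \cite{JKV} and Jao \cite{J} obtained inverse theorems for certain classes of smooth potentials on bounded time intervals. These do not apply to $L$.

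We avoid restriction theory for $L$ by using the idea of \cite{CT}. There, cocompactness is carried from one space to an interpolation space by writing the identity as a covariant mollifier plus a remainder. The mollified sequence vanishes by the known cocompactness, and the remainder is uniformly small by interpolation. Our mollifier replaces a wave by one which evolves freely on each of finitely many time intervals. This gives Theorem \ref{interp} and, from it, the cocompactness Theorem \ref{cocoL}.

The second obstacle is to exclude solutions which remain concentrated at the origin on a varying scale. We do this in Theorem \ref{apriori}, which needs no distinction between different behaviours of the scale. The solution of the scattering problem is Theorem \ref{main}.

\begin{rem}
Several further ideas are borrowed. The dyadic time decomposition in Section \ref{sec3} is that of Christ and Kiselev \cite{CK}, and related interpolation estimates appear in \cite{HHK}. The use of functions of the generator of dilations as incoming and outgoing projections, and as monotone observables, comes from scattering theory; see Perry \cite{P} and Soffer \cite{So}. Section \ref{sec5} is also guided by Dodson's long-time Strichartz estimates \cite{D1} and the in/out argument of \cite{KVZ}. Section \ref{sec6} follows the induction scheme of \cite{Bo2,TVZ2}, with a weak continuity argument in the spirit of \cite{BG}. As in \cite{KMVZZ}, profiles which escape from the potential are handled by the theorem for $V=0$. Thus Dodson's theorems are used here and are not reproved.
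\end{rem}

The results are stated in Section \ref{sec2} and proved in Sections \ref{sec3}--\ref{sec6}. Appendix \ref{appA}, which is independent of those proofs, collects the facts that we need about dilations, Strichartz estimates and the local theory. Appendix \ref{appB} contains a form of the Brezis--Lieb lemma.

\section{Statements of the main results}\label{sec2}

Put $q=2+4/d$, $r=2d/(d-2)$ and $\la f,g\ra=\int\bar fg$. For a time interval $J$ we write $L^q(J)=L^q(J\times\R^d)$ and
\[
X=L^2(J;L^r),\quad X'=L^2(J;L^{r'}),\quad \|u\|_Y=\||x|^{-1}u\|_{L^2_{t,x}},\quad\|G\|_{Y'}=\||x|G\|_{L^2_{t,x}},
\]
\[
S(J)=C_b(J;L^2)\cap L^q(J)\cap L^2(J;L^{r,2}),\qquad N(J)=L^{q'}(J)+X'+Y'.
\]
Here $L^{r,2}$ is the Lorentz space. Its norm dominates $\|f\|_r$ and $\||x|^{-1}f\|_2$, so the norm of $S$ dominates those of $X$ and $Y$. Note that $\|Vu\|_{Y'}\lesssim\|u\|_Y$.

Equations are understood in the Duhamel sense. Solutions of \eqref{nls} belong to $S(J)$ on compact subintervals $J$. For $\cL=L$ and for $\cL=-\Delta$ we have
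\begin{equation}\label{str}
i\partial_tu=\cL u+G\quad\Longrightarrow\quad\|u\|_{S(J)}\lesssim\|u(t_0)\|_2+\|G\|_{N(J)},\qquad t_0\in J;
\end{equation}
see Appendix \ref{appA}. Implicit constants depend only on $d$, $V$ and, when one is in force, a bound $M$ for the mass.

We first define the class to which cocompactness will be transferred.

\begin{defn}
A function $u\in C(\R;L^2)$ belongs to $\W(E)$ if $W(t)=e^{-it\Delta}u(t)$ satisfies, for some nonatomic probability measure $\nu$ on $\R$,
\[
\|W(t)\|_2\le E,\qquad\|W(t)-W(s)\|_2^2\le E^2\nu([s,t])\qquad(s<t).
\]
\end{defn}

\begin{thm}\label{interp}
The set $\W(E)$ is precompact in $L^2_{\rm loc}(\R^{1+d})$. Every $u\in\W(E)$ satisfies
\begin{equation}\label{intineq}
\|u\|_{L^q(\R)}\lesssim E^{2/q}\Bigl(\sup_{s\in\R}\|e^{it\Delta}u(s)\|_{L^q(\R)}\Bigr)^{1-2/q}.
\end{equation}
\end{thm}

To apply this we need the known result at the free endpoint. Let
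\[
U(s)f(x)=e^{ds/2}f(e^sx),\qquad g_{y,\xi}f(x)=e^{i\xi\cdot x}f(x-y),
\]
and let $\D_\cL$ be the set of all operators $g_{y,\xi}^{-1}e^{-it\cL}U(s)$ with $y,\xi\in\R^d$ and $t,s\in\R$.

\begin{thm}[B\'egout--Vargas \cite{BV}; see also \cite{KV}]\label{coco0}
The imbedding $f\mapsto e^{it\Delta}f$ of $L^2(\R^d)$ into $L^q(\R^{1+d})$ is $\D_{-\Delta}$-cocompact.
\end{thm}

\begin{thm}\label{cocoL}
The imbedding $f\mapsto e^{-itL}f$ of $L^2(\R^d)$ into $L^q(\R^{1+d})$ is $\D_L$-cocompact.
\end{thm}

We turn to the nonlinear equation. Let $C_V$ be the best constant in
\begin{equation}\label{GN}
\|f\|_q^q\le C_V\|f\|_2^{4/d}Q(f).
\end{equation}
Set $M_*(V)=\infty$ if $\mu=1$, and $M_*(V)=(q/(2C_V))^{d/2}$ if $\mu=-1$. Translating $f$ to infinity shows that $M_*(V)\le M_*(0)$. For $\mu=-1$, the number $M_*(0)$ is the mass of the free ground state \cite{W}.

\begin{thm}[Dodson \cite{D1,D2}]\label{dodson}
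If $V=0$, then every solution of \eqref{nls} with mass less than $M_*(0)$ is global and belongs to $L^q(\R^{1+d})$.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
Let $d\ge3$, let $V$ satisfy \eqref{coer}, and let $M<M_*(V)$. Then every solution of \eqref{nls} with $\|u(0)\|_2^2\le M$ is global and satisfies
\[
\|u\|_{L^q(\R^{1+d})}\le C(d,V,M).
\]
Moreover, $e^{itL}u(t)$ and $e^{-it\Delta}u(t)$ converge in $L^2$ as $t\to\pm\infty$.
\end{thm}

\begin{rem}
For $\mu=-1$ and constant $a$ the threshold is sharp. If $a<0$, there is a standing wave of mass $M_*(V)$ \cite{CG}. If $V\ge0$, then $M_*(V)=M_*(0)$. By Lemma \ref{escape} and property (c) of Appendix \ref{appA}, a free soliton placed far from the origin then approximates a solution of \eqref{nls} for an arbitrarily long time. So in both cases the bound fails for $M=M_*(V)$. We make no claim for $d\le2$ or for $a=-(d-2)^2/4$.
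\end{rem}

Theorem \ref{cocoL} will reduce Theorem \ref{main} to an estimate for solutions which, apart from a small amount of mass, lie below the dilation invariant function $|x|^{-d/2}$.

\begin{thm}\label{apriori}
Let $M<M_*(V)$. There is $\eta=\eta(d,V,M)>0$ with the following property. If $u$ is a solution of \eqref{nls} on a compact interval $J$, with mass at most $M$, and if
\begin{equation}\label{tight}
\sup_{t\in J}\bigl\|\bigl(|u(t)|-C_0|x|^{-d/2}\bigr)_+\bigr\|_2\le\eta
\end{equation}
for some $C_0\ge1$, then $\|u\|_{L^q(J)}\le C(d,V,M,C_0)$.
\end{thm}

\section{The proof of Theorem \ref{interp}}\label{sec3}

We may take $E=1$. Let $\delta$ be the supremum in \eqref{intineq}. By \eqref{str} we have $\delta\lesssim1$, and we may assume $\delta>0$.

Choose nested partitions $\mathcal I_k$, $k\ge0$, of $\R$ into $2^k$ intervals of $\nu$-measure $2^{-k}$. Choose a point $s_I$ in each interval $I$. The mollifiers are
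\[
\M_ku(t)=\sum_{I\in\mathcal I_k}\mathbf 1_I(t)\,e^{it\Delta}W(s_I).
\]
Each of the free waves in this sum has $L^q$ norm at most $\delta$. Hence
\begin{equation}\label{low}
\|\M_ku\|_{L^q}\le2^{k/q}\delta,\qquad\sup_t\|u(t)-\M_ku(t)\|_2\le2^{-k/2}.
\end{equation}
On each interval of $\mathcal I_{j+1}$, the function $\M_{j+1}u-\M_ju$ is a free wave whose data have norm at most $2^{-j/2}$. By \eqref{str},
\[
\|\M_{j+1}u-\M_ju\|_{L^q}\lesssim2^{j/q-j/2}.
\]
Since $q>2$, we can sum over $j\ge k$. Together with \eqref{low}, this gives
\[
\|u\|_{L^q}\le\|\M_ku\|_{L^q}+\|u-\M_ku\|_{L^q}\lesssim2^{k/q}\bigl(\delta+2^{-k/2}\bigr).
\]
Taking $2^{-k/2}$ comparable to $\delta$ proves \eqref{intineq}.

For the precompactness, fix $\Omega=[-T,T]\times\{|x|\le T\}$. The map $f\mapsto e^{it\Delta}f$ is compact from $L^2$ to $L^2(\Omega)$. Indeed, the part with frequencies $|\xi|\le R$ is a Hilbert--Schmidt operator, and the rest has norm $O_T(R^{-1/2})$ by the local smoothing estimate \cite{CS}. Also, $\mathbf 1_Iw\in L^2(\Omega)$ depends continuously on $w$ and on the endpoints of $I\cap[-T,T]$. So, for fixed $k$, all the functions $\M_ku$ with $u\in\W(1)$ lie in one compact subset of $L^2(\Omega)$. By the second estimate in \eqref{low}, $\W(1)$ is totally bounded in $L^2(\Omega)$. \qed

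\section{Cocompactness of the imbedding $f\mapsto e^{-itL}f$}\label{sec4}

In this section we prove Theorem \ref{cocoL}. We begin by checking that Theorem \ref{interp} applies to the functions of interest.

\begin{lem}\label{inW}
Let $u$ solve \eqref{nls} or $i\partial_tu=Lu$ on $\R$, with $\|u\|_{S(\R)}\le E$. Then $u\in\W(E')$, where $E'$ depends only on $E$, $d$ and $V$.
\end{lem}

\begin{proof}
The function $u$ solves the free equation with forcing $Vu+F(u)$ or $Vu$. Apply \eqref{str} for $-\Delta$ to the Duhamel integral over $[s,t]$. Since $|F(u)|^{q'}=|u|^q$ and $2/q'>1$, we obtain
\[
\|W(t)-W(s)\|_2^2\le C(E)\int_s^t\bigl(\||x|^{-1}u\|_2^2+\|u\|_q^q\bigr)\,dt'.
\]
The integrand has integral $\lesssim E^2+E^q$ over $\R$, and we normalize it to obtain $\nu$.
\end{proof}

The operator $g_{y,\xi}$ acts on functions of $(t,x)$ by
\[
(\Gamma_{y,\xi}u)(t)=e^{it\Delta}g_{y,\xi}e^{-it\Delta}u(t)=e^{i\xi\cdot x-i|\xi|^2t}\,u(t,x-y-2\xi t).
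\]
This map preserves $\W(E)$ and the norms of $S$ and $L^{q'}$. It commutes with $F$, and it takes solutions of the linear or nonlinear equation with $V=0$ to solutions.

\begin{defn}
A \emph{frame} is a sequence $(y_n,\xi_n)$ which is either \emph{trivial}, that is, identically $0$, or \emph{escaping}, that is, $|y_n|+|\xi_n|\to\infty$. We write $g_n$ and $\Gamma_n$ for the associated operators. We put $L_\infty=L$ for the trivial frame and $L_\infty=-\Delta$ for an escaping frame.
\end{defn}

\begin{lem}\label{escape}
For an escaping frame and any $v\in L^2(\R;L^{r,2})$ we have $\|\Gamma_nv\|_Y\to0$. For every frame and every $\psi\in L^2$,
\begin{equation}\label{conv}
\|e^{-itL}g_n\psi-\Gamma_ne^{-itL_\infty}\psi\|_{S(\R)}\to0.
\end{equation}
\end{lem}

\begin{proof}
The $\Gamma_n$ are isometries of $L^2(\R;L^{r,2})$. So, by density, we may assume that $|v|\le1$ and that $v$ is supported in $|t|,|x|\le T$. Then
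\[
\|\Gamma_nv\|_Y^2\le\int_{-T}^T\omega(y_n+2\xi_nt)\,dt,\qquad\omega(z)=\int_{|x|\le T}\frac{dx}{|x+z|^2}.
\]
Since $d\ge3$, the function $\omega$ is bounded and vanishes at infinity. For each $C$, the measure of $\{|t|\le T:|y_n+2\xi_nt|\le C\}$ tends to $0$. This proves the first claim.

For the trivial frame, \eqref{conv} is obvious. For an escaping frame, the difference in \eqref{conv} vanishes at $t=0$ and solves the linear equation for $L$ with forcing $V\Gamma_ne^{it\Delta}\psi$. This forcing tends to $0$ in $Y'$, and \eqref{str} applies.
\end{proof}

Now let $\{f_n\}$ be bounded in $L^2$, with $\inf_n\|e^{-itL}f_n\|_{L^q}>0$. We shall find a subsequence, a frame and real numbers $\tau_n,s_n$ such that
\begin{equation}\label{bubble}
g_n^{-1}e^{i\tau_nL}U(s_n)f_n\rightharpoonup\phi\ne0.
\end{equation}
This will prove Theorem \ref{cocoL}.

By Lemma \ref{inW} and \eqref{intineq}, there are times $\sigma_n$ such that the free evolutions of $e^{-i\sigma_nL}f_n$ stay bounded away from $0$ in $L^q$. By Theorem \ref{coco0}, after passing to a subsequence,
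\[
g_n^{-1}e^{it_n\Delta}k_n\rightharpoonup\psi\neq0,\qquad k_n=U(s_n)e^{-i\sigma_nL}f_n=e^{-i\sigma_n'L}U(s_n)f_n,
\]
for suitable parameters. Here $\sigma'_n=e^{-2s_n}\sigma_n$, by the homogeneity of $V$. If $(y_n,\xi_n)$ has a convergent subsequence, we absorb its limit into $\psi$. So we may assume that $(y_n,\xi_n)$ is a frame, and that $t_n$ converges in $[-\infty,\infty]$.

We claim that, for some $\tilde\psi\in L^2$,
\begin{equation}\label{wave}
e^{-it_n\Delta}g_n\psi=e^{it_nL}g_n\tilde\psi+o(1)\quad\text{in }L^2.
\end{equation}
For an escaping frame this is \eqref{conv}, with $\tilde\psi=\psi$. For the trivial frame, note that $w=e^{it\Delta}\psi$ solves the linear equation for $L$ with forcing $-Vw\in Y'(\R)$. By \eqref{str}, the continuous function $e^{itL}w(t)$ has limits at $\pm\infty$. We take $\tilde\psi=\lim e^{-it_nL}w(-t_n)$.

By \eqref{wave}, $\la\tilde\psi,g_n^{-1}e^{-it_nL}k_n\ra\to\|\psi\|_2^2>0$. So a further subsequence satisfies \eqref{bubble}, with $\tau_n=-t_n-\sigma_n'$. \qed

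\section{Outgoing waves and the proof of Theorem \ref{apriori}}\label{sec5}

Write $U(s)=e^{isA}$, so that $iA=x\cdot\nabla+d/2$. Functions $m(A)$ are bounded on $X$, $X'$, $Y$ and $Y'$ with norm $\lesssim[m]$, where $[m]$ is the quantity defined in Appendix \ref{appA}. For $\rho\ge2$ we use the mollifier $T_\rho$ and its remainder $H_\rho$, given by
\[
T_\rho=\rho(\rho+iA)^{-1}=\int_0^\infty\rho e^{-\rho s}U(-s)\,ds,\qquad H_\rho=I-T_\rho=\rho^{-1}iAT_\rho.
\]
The operator $T_\rho$ is positivity preserving, is a contraction on $L^2$, and fixes $|x|^{-d/2}$. By Hardy's inequality,
\begin{equation}\label{hardy}
\||x|^{-1}H_\rho f\|_2\lesssim\rho^{-1}\|\nabla T_\rho f\|_2.
\end{equation}
We also use the outgoing and incoming cut-offs
\[
P_R^\pm=p(\pm A-R),\qquad p(\lambda)=\frac1{1+e^{-\pi\lambda/4}}.
\]
Their norms on the four spaces above are bounded independently of $R$.

The next lemma says that the outgoing part of a wave is controlled by the outgoing part of its source.

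\begin{lem}\label{out}
Let $i\partial_tu=Lu+G$ on $J=[t_0,t_1]$, with $u(t_1)\in L^2$ and $G\in X'$. Then, uniformly in $R$,
\[
\|P_R^+u\|_X\lesssim\|u(t_1)\|_2+\|P_R^+G\|_{X'+Y'}.
\]
\end{lem}

\begin{proof}
Put $P=P_R^+$ and $\theta=\pi/4$. We first show that
\begin{equation}\label{heat}
Pe^{i\tau L}=Pe^{i\tau L}P+(I-P)e^{-\tau L}P,\qquad\tau\ge0.
\end{equation}
Let $f$ and $g$ have compact spectral support with respect to $A$. For real $s$, homogeneity gives
\[
\la e^{-i\bar sA}g,e^{i\tau L}e^{-isA}f\ra=\la g,\exp(i\tau e^{-2s}L)f\ra.
\]
The left side is entire in $s$. Since $L\ge0$, the right side is continuous for $-\pi/2\le\Im s\le0$ and holomorphic in the interior. So the two sides agree at $s=-i\theta$, that is,
\[
\la e^{\theta A}g,e^{i\tau L}e^{-\theta A}f\ra=\la g,e^{-\tau L}f\ra.
\]
Replace $g$ by $(I-P)g$ and $f$ by $Pf$, and use $e^{\theta(A-R)}(I-P)=P$. By density we obtain $Pe^{i\tau L}(I-P)=(I-P)e^{-\tau L}P$, which is \eqref{heat}.

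Insert \eqref{heat} into Duhamel's formula with initial time $t_1$:
\begin{align*}
Pu(t)=Pe^{-i(t-t_1)L}u(t_1)&+iP\int_t^{t_1}e^{i(s-t)L}PG(s)\,ds\\
&+i(I-P)\int_t^{t_1}e^{-(s-t)L}PG(s)\,ds.
\end{align*}
This holds first for $G\in X'\cap L^1(J;L^2)$, and then in general by density. The first two terms are estimated by \eqref{str}. For the third, the spectral theorem and $\int_0^\infty\lambda e^{-\tau\lambda}d\tau=1$ give
\[
\Bigl\|L^{1/2}\int_t^{t_1}e^{-(s-t)L}PG(s)\,ds\Bigr\|_{L^2_{t,x}}\le\|L^{-1/2}PG\|_{L^2_{t,x}}.
\]
By \eqref{coer} and the inequalities of Sobolev and Hardy, the left side controls the norm in $X$, and the right side is $\lesssim\|PG\|_{X'+Y'}$.
\end{proof}

We now prove Theorem \ref{apriori}. The number $\eta\in(0,1]$ will be fixed in Step 3. Implicit constants do not depend on $\eta$, $C_0$ or $J$. Set
\[
K=1+\|u\|_X,\qquad e(\rho)=\|H_\rho u\|_X,\qquad b(R)=\|P_R^+u\|_X+\|P_R^-u\|_X.
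\]
Then $K<\infty$ and $e(\rho)+b(R)\lesssim K$. We repeatedly use H\"older's inequality in the form
\begin{equation}\label{hold}
\||f|^{4/d}g\|_{r'}\le\|f\|_2^{4/d}\|g\|_r.
\end{equation}
In particular $F(u)\in X'$ and $\|u\|_{L^q(J)}^q\lesssim K^2$, so it suffices to bound $K$.

\medskip\noindent\emph{Step 1: a virial estimate.} We show that, for all $\rho\ge2$,
\begin{equation}\label{vir}
K+\|\nabla T_\rho u\|_{L^2_{t,x}}\lesssim\rho^{1/2}\bigl(1+e(\rho)\bigr).
\end{equation}
Write $e=e(\rho)$ and $v=T_\rho u$. Let $m_\rho(\lambda)=\rho\arctan(\lambda/\rho)$, and let $w=\varphi(A/\rho)u$ with $\varphi(z)=z^{-1}\arctan z$. Then $Aw=m_\rho(A)u$ and $\|w\|_2\le\|u\|_2$.

The symbol of $H_\rho$ is $iz/(1+iz)$, where $z=\lambda/\rho$. The quotients of $\arctan z$ and of $1-\varphi(z)$ by this symbol are holomorphic in $|\Im z|<1$. On $|\Im z|\le3/4$ they are bounded, with derivatives $O((1+|z|)^{-2})$. Hence Lemma \ref{mult} gives
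\begin{equation}\label{we}
\|Aw\|_X\lesssim\rho e,\qquad\|u-w\|_X\lesssim e.
\end{equation}
For almost every $t$, both $w$ and $Aw$ lie in $L^2\cap L^r\subset L^q$. Differentiating $\|U(s)w\|_q^q=e^{2s}\|w\|_q^q$ at $s=0$ gives
\[
\Im\la Aw,F(w)\ra=\frac{2\mu}q\|w\|_q^q.
\]
By \eqref{hold} and \eqref{we}, $\int_J|\la Aw,F(u)-F(w)\ra|\,dt\lesssim\rho e^2$. Therefore Lemma \ref{comm}, with $G=F(u)$, yields
\[
\int_J\Bigl(Q(v)+\frac{2\mu}q\|w\|_q^q\Bigr)dt\le C\rho(1+e^2).
\]
Since $\|v-w\|_X\lesssim e$, it follows from \eqref{hold} that replacing $\|w\|_q^q$ by $\|v\|_q^q$ changes the integral by $O(Ke)$. Since $\|v\|_2^2\le M<M_*(V)$, \eqref{coer} and \eqref{GN} show that
\[
Q(v)+\frac{2\mu}q\|v\|_q^q\gtrsim\|\nabla v\|_2^2.
\]
Thus $\|\nabla v\|_{L^2_{t,x}}^2\lesssim\rho(1+e^2)+Ke$. By Sobolev's inequality, $K\lesssim1+e+\|\nabla v\|_{L^2_{t,x}}$. Combining these two estimates and absorbing the term $Ke$ proves \eqref{vir}.

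\medskip\noindent\emph{Step 2: the outgoing and incoming parts.} We show that, for $R\ge2$,
\begin{equation}\label{bR}
b(R)\lesssim1+\eta^{4/d}e(R)+C_0^{4/d}R^{-1/2}\bigl(1+e(R)\bigr).
\end{equation}
Now let $v=T_Ru$. By Step 1, $v(t)\in H^1$ for almost every $t$. Write
\begin{equation}\label{split}
P_R^+F(u)=P_R^+\bigl(F(u)-F(v)\bigr)+\tfrac12P_R^+T_2\,(2+iA)F(v).
\end{equation}
The symbol $m(\lambda)=2p(\lambda-R)/(2+i\lambda)$ of $P_R^+T_2$ satisfies $[m]\lesssim1/R$, because $p(\lambda-R)$ and its derivative are exponentially small for $\operatorname{Re}\lambda\le R/2$. The chain rule and the identity $iAv=RH_Ru$ give the pointwise bound
\[
|F(u)-F(v)|+R^{-1}|(2+iA)F(v)|\lesssim\bigl(|u|^{4/d}+|v|^{4/d}\bigr)|H_Ru|+R^{-1}|v|^{1+4/d}.
\]
Let $h=(|u|-C_0|x|^{-d/2})_+$. Then $|v|\le C_0|x|^{-d/2}+T_Rh$, so
\[
|u|^{4/d}+|v|^{4/d}\lesssim C_0^{4/d}|x|^{-2}+h^{4/d}+(T_Rh)^{4/d}.
\]
By \eqref{tight}, both $h(t)$ and $T_Rh(t)$ have $L^2$ norm at most $\eta$. We place the contribution of $|x|^{-2}$ in $Y'$, and all other contributions in $X'$ by means of \eqref{hold}. Then \eqref{split} gives
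\[
\|P_R^+F(u)\|_{X'+Y'}\lesssim\eta^{4/d}e(R)+C_0^{4/d}\|H_Ru\|_Y+K/R.
\]
By \eqref{hardy} and \eqref{vir}, both $\|H_Ru\|_Y$ and $K/R$ are $\lesssim R^{-1/2}(1+e(R))$. So Lemma \ref{out} bounds $\|P_R^+u\|_X$ by the right side of \eqref{bR}.

To treat $P_R^-u$, apply this to the solution $\overline{u(-t)}$. Complex conjugation commutes with $T_R$ and interchanges $P_R^+$ and $P_R^-$. This proves \eqref{bR}.

\medskip\noindent\emph{Step 3: conclusion.} Let $\chi(\lambda)=i\lambda/(\rho+i\lambda)$ be the symbol of $H_\rho$. The function $p'$ is a probability density on $\R$ with exponential decay, and $\chi(0)=0$. Hence, for real $\lambda$,
\[
(p'*\chi)(\lambda)=\int_0^\infty\bigl(\chi'(R)\,p(\lambda-R)-\chi'(-R)\,p(-\lambda-R)\bigr)\,dR.
\]
Moreover, $|\chi'(\pm R)|=\rho/(\rho^2+R^2)$ and $[\chi-p'*\chi]\lesssim[\chi']\lesssim1/\rho$. Therefore
\begin{equation}\label{eb}
e(\rho)\lesssim\int_0^\infty\frac{\rho\,b(R)}{\rho^2+R^2}\,dR+\frac K\rho.
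\end{equation}

Put $c(R)=1+R^{-3/4}K$ and $B=\sup_{\rho\ge2}e(\rho)/c(\rho)$. The number $B$ is finite, since $e\lesssim K$. Let $R_0=2+(C_0/\eta)^{8/d}$.

For $R\ge R_0$, \eqref{bR} gives $b(R)\lesssim(1+\eta^{4/d}B)\,c(R)$. For $0<R\le R_0$ we have $b(R)\lesssim K\le R_0^{3/4}c(R)$. Since
\[
\int_0^\infty\frac{\rho\,c(R)}{\rho^2+R^2}\,dR\lesssim c(\rho),
\]
we deduce from \eqref{eb} that
\[
B\le C_1\bigl(R_0^{3/4}+\eta^{4/d}B\bigr),\qquad C_1=C_1(d,V,M).
\]
Fix $\eta$ so that $C_1\eta^{4/d}\le1/2$. Then $B\le2C_1R_0^{3/4}$. Finally, \eqref{vir} gives
\[
K\lesssim\rho^{1/2}(1+B)+B\rho^{-1/4}K\qquad(\rho\ge2).
\]
Taking $\rho$ to be a large multiple of $(1+B)^4$, we obtain $K\lesssim(1+B)^3$. \qed

\section{Compactness and the proof of Theorem \ref{main}}\label{sec6}

We use properties (a), (b) and (c) of the local theory, stated in Appendix \ref{appA}. Let $\Sigma(M)$ be the supremum of $\|u\|_{L^q(J)}$ over all solutions of \eqref{nls} on compact intervals $J$ with mass at most $M$. Put
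\[
M_c=\sup\{M:\Sigma(M)<\infty\}.
\]
By (b), $M_c>0$. By (a), Theorem \ref{main} follows once we know that $M_c\ge M_*(V)$. We suppose, for a contradiction, that $M_c<M_*(V)$.

\subsection{Compactness up to dilations}

\begin{prop}\label{PS}
Let $u_n$ be solutions of \eqref{nls} on intervals $[\alpha_n,\beta_n]\ni t_n$. Suppose that $\limsup\|u_n(t_n)\|_2^2\le M_c$ and
\begin{equation}\label{both}
\|u_n\|_{L^q([\alpha_n,t_n])}\to\infty,\qquad\|u_n\|_{L^q([t_n,\beta_n])}\to\infty.
\end{equation}
Then, for suitable $s_n$, the sequence $U(s_n)u_n(t_n)$ has a subsequence which converges in $L^2$.
\end{prop}

\begin{proof}
We pass to subsequences without comment. By (b), the linear evolutions of $f_n=u_n(t_n)$ stay bounded away from $0$ in $L^q$. So \eqref{bubble} holds. Equation \eqref{nls} and the norm in $L^q$ are invariant under time translations and under $u\mapsto U(s)u(e^{2s}\,\cdot\,)$. We may therefore assume that $s_n=0$ and $t_n=\tau_n\to\tau\in[-\infty,\infty]$. Thus
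\[
e^{i\tau_nL}f_n=g_n\phi+r_n,\qquad g_n^{-1}r_n\rightharpoonup0,\qquad\phi\ne0,
\]
and consequently
\begin{equation}\label{mass}
\limsup\|r_n\|_2^2\le M_c-\|\phi\|_2^2<M_c.
\end{equation}

\emph{Case 1: the frame is trivial and $\|\phi\|_2^2=M_c$.} Then $f_n=e^{-i\tau_nL}\phi+o(1)$ in $L^2$. If $\tau=+\infty$, then $\|e^{-i(t-\tau_n)L}f_n\|_{L^q([\tau_n,\infty))}\to0$. By (b), this contradicts \eqref{both}. The case $\tau=-\infty$ is excluded in the same way. So $\tau$ is finite and $f_n$ converges, as required.

\emph{Case 2: the frame is escaping, or $\|\phi\|_2^2<M_c$.} We show that this is impossible.

Let $v$ be the solution of $i\partial_tv=L_\infty v+F(v)$ with $e^{itL_\infty}v(t)\to\phi$ as $t\to\tau$. It is global and belongs to $S(\R)$. For the trivial frame this follows from the definition of $M_c$. For an escaping frame it follows from Theorem \ref{dodson}, since $\|\phi\|_2^2\le M_c<M_*(0)$.

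Put $v_n=\Gamma_nv$. By Lemma \ref{escape},
\begin{equation}\label{vn}
i\partial_tv_n=Lv_n+F(v_n)+G_n,\qquad\|G_n\|_{Y'}\to0,\qquad v_n(\tau_n)=e^{-i\tau_nL}g_n\phi+o(1).
\end{equation}
Here $G_n=0$ for the trivial frame and $G_n=-Vv_n$ otherwise.

Let $w_n$ solve \eqref{nls} with $w_n(\tau_n)=e^{-i\tau_nL}r_n$. By \eqref{mass}, for large $n$ these solutions are global and uniformly bounded in $S(\R)$. By Lemma \ref{inW}, the functions $z_n=\Gamma_n^{-1}w_n$ all lie in one set $\W(E')$. By Theorem \ref{interp}, we may assume that $z_n\to z$ in $L^2_{\rm loc}$ and almost everywhere. Then $z\in L^q(\R)$, and $F(z_n)\rightharpoonup F(z)$ weakly in $L^{q'}(\R)$.

We claim that $z=0$. For $\psi\in L^2$ put $\psi_n(t)=e^{-itL}g_n\psi$ and $\psi_\infty(t)=e^{-itL_\infty}\psi$. Duhamel's formula gives
\[
\la\psi_n(t),w_n(t)\ra=\la g_n\psi,r_n\ra-i\int_{\tau_n}^t\la\psi_n(s),F(w_n(s))\ra\,ds.
\]
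The first term on the right tends to $0$. By \eqref{conv}, we may replace $\psi_n$ by $\Gamma_n\psi_\infty$ in the other two terms, with an error tending to $0$. Since $\psi_\infty\in L^q(\R)$, it follows that, for every $t$,
\[
\la\psi_\infty(t),z_n(t)\ra=-i\int_{\tau_n}^t\la\psi_\infty,F(z_n)\ra\,ds+o(1)\longrightarrow-i\int_\tau^t\la\psi_\infty,F(z)\ra\,ds.
\]
This identifies the weak limit of $z_n(t)$. Hence, almost everywhere,
\[
z(t)=-i\int_\tau^te^{-i(t-s)L_\infty}F(z(s))\,ds.
\]
By \eqref{str}, $\|z\|_{L^q(I)}\lesssim\|z\|_{L^q(I)}^{1+4/d}$ for every interval $I$ with one endpoint at $\tau$. This norm depends continuously on the other endpoint and vanishes in the limit as $I$ shrinks to $\tau$. The inequality forbids it to take small positive values. So $z=0$.

By Lemma \ref{BL},
\[
\|F(v_n+w_n)-F(v_n)-F(w_n)\|_{L^{q'}}=\|F(v+z_n)-F(v)-F(z_n)\|_{L^{q'}}\to0.
\]
Together with \eqref{vn}, this shows that $v_n+w_n$ solves \eqref{nls} up to an error tending to $0$ in $N(\R)$. It is bounded in $L^q(\R)$, and at time $\tau_n$ it equals $f_n+o(1)$. By (c), the $u_n$ are bounded in $L^q$. This contradicts \eqref{both}.
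\end{proof}

\subsection{Completion of the proof}

Fix $M$ with $M_c<M<M_*(V)$, and let $\eta$ be given by Theorem \ref{apriori}. By the definition of $M_c$, there are solutions $u_n$ on compact intervals, with masses at most $\min\{M,M_c+1/n\}$, whose $L^q$ norms tend to infinity. Divide each interval into three consecutive parts carrying equal $L^q$ norm, and let $J_n$ be the middle part. Put
\[
\Theta_C(f)=\bigl\|\bigl(|f|-C|x|^{-d/2}\bigr)_+\bigr\|_2.
\]
This functional is invariant under every $U(s)$ and is $1$-Lipschitz on $L^2$. For each fixed $f$ it tends to $0$ as $C\to\infty$.

We claim that there is $C_0\ge1$ such that $\sup_{t\in J_n}\Theta_{C_0}(u_n(t))\le\eta$ for all large $n$. Otherwise there are $n_k\to\infty$ and $t_k\in J_{n_k}$ with $\Theta_k(u_{n_k}(t_k))>\eta$. By Proposition \ref{PS}, suitable dilates of $u_{n_k}(t_k)$ converge along a subsequence to some $f\in L^2$. Then, along that subsequence,
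\[
\eta<\Theta_k(u_{n_k}(t_k))\le\Theta_k(f)+o(1)\to0,
\]
which is absurd.

Theorem \ref{apriori} now bounds $\|u_n\|_{L^q(J_n)}$ independently of $n$, although these norms tend to infinity. This contradiction proves Theorem \ref{main}. \qed

\appendix

\section{Dilations, Strichartz estimates and local theory}\label{appA}

\subsection*{Functions of the generator of dilations}

For $m$ bounded and holomorphic on $|\Im\lambda|<3/2$, put
\[
[m]=\sup_{|y|\le1}\Bigl(\sup_{\lambda\in\R}|m(\lambda+iy)|+\int_\R|m'(\lambda+iy)|\,d\lambda\Bigr).
\]
This quantity is submultiplicative and is invariant under real translations of $m$.

\begin{lem}\label{mult}
If $[m]<\infty$, then $m(A)$ is bounded, with norm $\lesssim[m]$, for each of the norms $\|f\|_r$, $\|f\|_{r'}$ and $\||x|^{\pm1}f\|_2$. It preserves $H^1$, and $L^{1/2}m(A)=m(A-i)L^{1/2}$ on $H^1$.
\end{lem}

\begin{proof}
It suffices to treat $m(\lambda)e^{-\varepsilon\lambda^2}$ and then let $\varepsilon\to0$. So, by a shift of contour, we may assume that
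\[
m(A)=\int_\R k(s)U(s)\,ds,\qquad|k(s)|\le Ce^{-5|s|/4}.
\]
The assertions about $L^{1/2}$ and the weights now follow from
\[
L^{1/2}U(s)=e^sU(s)L^{1/2},\qquad|x|^{\mp1}U(s)=e^{\pm s}U(s)|x|^{\mp1}.
\]
For $\ell=r$ or $\ell=r'$, the map $f\mapsto e^{\sigma d/\ell}f(e^\sigma\omega)$ is an isometry of $L^\ell(\R^d)$ onto $L^\ell(\R\times\mathbb S^{d-1})$. It turns $U(s)$ into $e^{ys}$ times translation in $\sigma$, where $y=d/2-d/\ell=\pm1$. So it turns $m(A)$ into the Fourier multiplier $m(\lambda-iy)$ in the variable $\sigma$. A function of bounded variation is a superposition of indicators of half-lines and a constant. By M.~Riesz's theorem, this multiplier therefore has norm $\lesssim[m]$.
\end{proof}

\subsection*{A commutator inequality and the estimate \eqref{str}}

We set $Q=+\infty$ outside $H^1$, and recall that $m_\rho(\lambda)=\rho\arctan(\lambda/\rho)$.

\begin{lem}\label{comm}
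Let $i\partial_tu=Lu+G$ on a compact interval $J$, with $u(t_0)\in L^2$ and $G\in X'+Y'$. Then, for $\rho\ge2$,
\begin{equation}\label{commineq}
2\int_JQ(T_\rho u)\,dt\le\pi\rho\sup_{t\in J}\|u(t)\|_2^2-2\Im\int_J\la m_\rho(A)u,G\ra\,dt.
\end{equation}
\end{lem}

We prove this together with \eqref{str}. The latter is known under closely related hypotheses \cite{BPST2,BM}, and its derivation from a weighted estimate follows \cite{RS}. For $\cL=-\Delta$, \eqref{str} is the theorem of Keel and Tao in its Lorentz space form \cite[Theorem 10.1]{KT}, since $Y'\subset L^2(J;L^{r',2})$.

\begin{proof}
Suppose first that $u(t_0)$ and $G$ are smooth and compactly supported away from $x=0$. Then $u\in C^1(J;L^2)\cap C(J;D(L))$. By Lemma \ref{mult},
\[
\frac d{dt}\la u,m_\rho(A)u\ra=2\la L^{1/2}u,\gamma(A)L^{1/2}u\ra+2\Im\la m_\rho(A)u,G\ra,
\]
where
\[
\gamma(\lambda)=\Im m_\rho(\lambda+i)=\frac\rho2\operatorname{artanh}\frac{2\rho}{\lambda^2+\rho^2+1}\ge\frac{\rho^2}{\lambda^2+(\rho+1)^2}.
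\]
Since $L^{1/2}T_\rho=\rho(\rho+1+iA)^{-1}L^{1/2}$, the first term on the right of the identity is at least $2Q(T_\rho u)$. Also $|m_\rho|\le\pi\rho/2$ on $\R$. Integration gives \eqref{commineq} for these data.

Take $\rho=2$. Since $u=T_2u+H_2u$, Hardy's inequality gives $\||x|^{-1}u\|_2^2\lesssim Q(T_2u)$. Differentiating the mass gives $\sup_t\|u(t)\|_2^2\le\|u(t_0)\|_2^2+2\|u\|_Y\|G\|_{Y'}$. Hence \eqref{commineq} and Lemma \ref{mult} imply
\begin{equation}\label{kato}
\|u\|_Y\lesssim\|u(t_0)\|_2+\|G\|_{Y'}.
\end{equation}
This extends by density to all $u(t_0)\in L^2$ and $G\in Y'$. Note that $N(J)\subset L^1(J;H^{-1})$, so the Duhamel integrals are always defined.

Return to smooth data, and let $u^0$ be the solution for $-\Delta$ with the same $u(t_0)$ and $G$. Then $u-u^0$ solves the equation for $L$ with zero data and forcing $Vu^0$. By \eqref{kato},
\[
\|u\|_Y\lesssim\|u^0\|_Y\lesssim\|u(t_0)\|_2+\|G\|_N.
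\]
Finally, $u$ solves the free equation with forcing $G+Vu$, and \eqref{str} for $L$ follows.

By density, \eqref{str} holds for all data, and so does the passage between the two equations by moving $Vu$ into the forcing. Inequality \eqref{commineq} also passes to the limit, by \eqref{str}, Lemma \ref{mult} and the lower semicontinuity of $Q$ on $L^2$.
\end{proof}

\subsection*{Local theory}

The following facts hold for $i\partial_tu=\cL u+F(u)$, with $\cL=L$ or $\cL=-\Delta$. Their standard proofs \cite{CW,TVZ2,KV} use only \eqref{str} and the estimate
\[
\|F(u)-F(v)\|_{L^{q'}}\lesssim\bigl(\|u\|_{L^q}+\|v\|_{L^q}\bigr)^{4/d}\|u-v\|_{L^q}.
\]

\begin{enumerate}
\item[(a)] For $\phi\in L^2$ and $\tau\in[-\infty,\infty]$ there is a unique maximal solution, with finite $L^q$ norm near $\tau$, such that $e^{it\cL}u(t)\to\phi$ as $t\to\tau$. Its mass is constant and equals $\|\phi\|_2^2$. If its $L^q$ norm on the maximal interval is finite, then it is global and
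\[
\|u\|_{S(\R)}\lesssim\|\phi\|_2+\|u\|_{L^q}^{1+4/d}.
\]
In that case $F(u)$ and $Vu$ lie in $N(\R)$, so $e^{itL}u(t)$ and $e^{-it\Delta}u(t)$ converge in $L^2$ as $t\to\pm\infty$.

\item[(b)] There is $\varepsilon_0>0$ with the following property. If $t_0\in J$ and $\|e^{-i(t-t_0)\cL}f\|_{L^q(J)}\le\varepsilon_0$, then the solution with $u(t_0)=f$ exists on $J$, and $\|u\|_{L^q(J)}\le2\varepsilon_0$.

\item[(c)] For all $E,\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that $i\partial_t\tilde u=\cL\tilde u+F(\tilde u)+G$ on $J\ni t_0$, with
\[
\|\tilde u\|_{L^q(J)}\le E,\qquad\|G\|_{N(J)}+\|\tilde u(t_0)-f\|_2\le\delta.
\]
Then the solution with $u(t_0)=f$ exists on $J$, and $\|u-\tilde u\|_{S(J)}\le\varepsilon$.
\end{enumerate}

\section{A Brezis--Lieb lemma for the nonlinearity}\label{appB}

We include the short proof, which is the argument of \cite{BL}.

\begin{lem}\label{BL}
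Let $v\in L^q$, and let $\{z_n\}$ be bounded in $L^q$ with $z_n\to0$ almost everywhere. Then $\Phi_n=|F(v+z_n)-F(v)-F(z_n)|$ tends to $0$ in $L^{q'}$.
\end{lem}

\begin{proof}
For each $\varepsilon>0$ we have $\Phi_n\le\varepsilon|z_n|^{q-1}+C_\varepsilon|v|^{q-1}$, and $\Phi_n\to0$ almost everywhere. By dominated convergence, $(\Phi_n-\varepsilon|z_n|^{q-1})_+\to0$ in $L^{q'}$. Hence $\limsup\|\Phi_n\|_{q'}\le\varepsilon\sup_n\|z_n\|_q^{q-1}$, and $\varepsilon$ is arbitrary.
\end{proof}

\end{document}
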